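\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A Proof of the Huang--Lee Formula\\ for Tree Amplitudes in ABJM Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Lee conjectured a twistor string formula for all tree amplitudes of
$\mathcal N=6$ superconformal Chern--Simons (ABJM) theory, and derived it for at most
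eight particles. We prove it for any number of particles. The formula is a finite sum.
From fourteen particles on, its terms have poles in channels where an amplitude must be
regular, and the orders of these poles are unbounded. The main step is to show that they
cancel. As an application, we bound the amplitudes under non-adjacent BCFW shifts.
\end{abstract}

\noindent{\bf Keywords}: ABJM theory, twistor string, orthogonal Grassmannian,
Vandermonde determinant, BCFW recursion.

\section{Introduction}

Integrals over moduli spaces of rational curves give some of the most compact known
expressions for scattering amplitudes. The prototype is the formula of Witten \cite{W} and
Roiban, Spradlin and Volovich \cite{RSV} for $\mathcal N=4$ super Yang--Mills theory, proved
by Skinner \cite{Sk} and by Dolan and Goddard \cite{DG}. For the three-dimensional ABJM theory
\cite{ABJM}, Huang and Lee \cite{HL} conjectured that the colour-ordered tree amplitude of
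$n=2k$ particles is
\begin{multline}\label{HL}
\int\frac{d^{2n}\sigma}{\operatorname{vol}GL_2}\,
\frac{1}{(12)(23)\cdots(n1)}\,
\frac{\prod_{1\le i<j\le n-1}(ij)}{\prod_{1\le i<j\le k}(2i-1,2j-1)}\\
\times\prod_{l=0}^{n-2}\delta\Bigl(\sum_i\sigma_{i1}^{n-2-l}\sigma_{i2}^{l}\Bigr)
\prod_{l=0}^{k-1}\delta^{2|3}\Bigl(\sum_i\sigma_{i1}^{k-1-l}\sigma_{i2}^{l}\Lambda_i\Bigr).
\end{multline}
Here $(ij)=\sigma_{i1}\sigma_{j2}-\sigma_{j1}\sigma_{i2}$, and $\Lambda_i=(\lambda_i,\eta_i)$
consists of a spinor $\lambda_i\in\CC^2$ and three Grassmann variables. The delta functions are
holomorphic, so Jacobians are taken without absolute values.

We first restate \eqref{HL} algebraically. Let $V=\CC^n$, with basis $e_1,\dots,e_n$ and
bilinear form $x\cdot y=\sum x_iy_i$. Let $K_n$ be the smooth $(2n-3)$-dimensional variety of pairs
$\lambda=(x,y)\in V^2$ that span an isotropic plane. For $I\subset[n]$ put
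\[
\lambda_i=\binom{x_i}{y_i},\quad \br{ij}=\det(\lambda_i,\lambda_j),\quad
P_I=\sum_{i\in I}\lambda_i\lambda_i^T,\quad s_I=\det P_I=\sum_{\{i,j\}\subset I}\br{ij}^2 .
\]
Then $s_I=s_{I^c}$, and $K_n$ has the volume form $d\mu=\prod d^2\lambda_i/d^3P_{[n]}$. An
\emph{odd channel} is a set $I$ of odd size with $3\le|I|\le n-3$. It is \emph{planar} if it is a
cyclic interval. We write $H_I=\{s_I=0\}\subset K_n$.

Given distinct $z_1,\dots,z_n$, put $Q(z)=\prod(z-z_i)$ and choose $t_i$ with $t_i^2Q'(z_i)=1$.
The subspace
\[
C=\{(t_i\phi(z_i))_{i}:\ \phi\in\CC[z],\ \deg\phi\le k-1\}\subset V
\]
is maximal isotropic. These subspaces form an unramified cover $X_n$ of $M_{0,n}$ of degree
$2^{n-1}$, and the changes of sign of the coordinates of $V$ permute its sheets transitively. For a
basis $c=(c_1,\dots,c_k)$ of $C$, let $\wedge c=c_1\wedge\dots\wedge c_k$. Let $\Delta_J(c)$ be its
coordinates, and let $\Delta_\odd$ be the one with $J=\{1,3,\dots,n-1\}$. On the variety of pairs
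$(C,\lambda)\in X_n\times K_n$ with $x,y\in C$, we define a top form with values in
$(\Lambda^kV)^{\otimes3}$ by
\begin{equation}\label{Omega}
\Omega=\omega\wedge d^{2k}\xi\;\frac{(\wedge c)^{\otimes3}}{\Delta_\odd(c)},\qquad
\omega=\frac{\prod_i dz_i}{\operatorname{vol}PGL_2\,\prod_i(z_{i+1}-z_i)} ,
\end{equation}
where $\xi$ denotes the coordinates of $x$ and $y$ in the basis $c$. This form does not depend on
$c$. Let $f(C,\lambda)=\lambda$, and define a rational function $A_n$ on $K_n$ by
\begin{equation}\label{defA}
A_n\,d\mu=f_*\Omega .
\end{equation}
Thus $A_n(\lambda)$ is the sum of $\Omega/f^*d\mu$ over the fibre $f^{-1}(\lambda)$.

Up to a constant, \eqref{HL} equals $\delta^3(P_{[n]})A_n$. To see this, put
$z_i=\sigma_{i2}/\sigma_{i1}$ and $t_i=\sigma_{i1}^{k-1}$. The measure and the first fraction give
$\omega$ and $\prod dt_i/t_i$. The first group of delta functions makes $t_i^2Q'(z_i)$ independent
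of $i$, and its Jacobian in $\log t_1,\dots,\log t_{n-1}$ cancels the numerator of the second
fraction. The denominator of that fraction is $\Delta_\odd$. The remaining delta functions impose
$x,y\in C^\perp=C$ and produce $(\wedge c)^{\otimes3}$.

Put $S(\lambda)=x\wedge y\wedge\Lambda^{k-2}(\{x,y\}^\perp)$, and let $\pi$ shift the labels by
two. It follows at once from \eqref{Omega} that, for $g\in GL_2$,
\begin{equation}\label{sym}
A_n(\lambda g)=(\det g)^{3-k}A_n(\lambda),\quad A_n(\lambda)\in S(\lambda)^{\otimes3},\quad
A_n(\pi\lambda)=(-1)^{k-1}\pi^{\otimes3}A_n(\lambda).
\end{equation}
For $n=4$ one obtains the known four-point amplitude \cite{HL},
\begin{equation}\label{A4}
A_4=\mathrm{const}\cdot\frac{(x\wedge y)^{\otimes3}}{\br{12}\br{23}} .
\end{equation}

Two further definitions are needed. For an odd channel $I$, let $K_L$ and $K_R$ be the kinematic
varieties with legs $I\cup\{*\}$ and $\{*\}\cup I^c$, and put
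\[
G_I=\{(\lambda_L,\lambda_R)\in K_L\times K_R:\ \lambda^R_*=\ii\,\lambda^L_*\ne0\}.
\]
Forgetting the legs $*$ maps $G_I$ to $H_I$. For multivectors $\varphi=\varphi_0+\varphi_1\wedge e_*$
on the left and $\psi=\psi_0+e_*\wedge\psi_1$ on the right, put
\[
\varphi\star\psi=\varphi_0\wedge\psi_1+\ii\,\varphi_1\wedge\psi_0 ,
\]
and extend $\star$ factorwise to tensor cubes. Up to a constant, this is the usual sum over
intermediate states, that is, the Berezin integral over $\eta^L_*$ with $\eta^R_*=\ii\,\eta^L_*$.
Finally, for two legs $a\ne b$, let $R_w\in SO(V)$ multiply $x_a\pm\ii\,x_b$ by $w^{\pm1}$ and fix
the other coordinates. The BCFW shift of $A_n$ is
$A_n^w(\lambda)=(R_w^{-1})^{\otimes3}A_n(R_w\lambda)$.

Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge6$ be even.
\begin{itemize}
\item[(a)] The only poles of $A_n$ are simple poles along the hypersurfaces $H_I$, where $I$ is a
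planar odd channel.
\item[(b)] Let $I$ be a planar odd channel. Replacing $I$ by $I^c$ if necessary, assume that its end
points are odd. Then there is a constant $\kappa_{n,I}\ne0$ such that, on $G_I$,
\begin{equation}\label{fact}
s_IA_n=\kappa_{n,I}\,A_{|I|+1}(\lambda_L)\star A_{n-|I|+1}(\lambda_R).
\end{equation}
\item[(c)] For general $\lambda$ we have
\begin{equation}\label{decay}
A_n^w(\lambda)=O(w^{-\theta})\quad(w\to\infty),\qquad A_n^w(\lambda)=O(w^{\theta})\quad(w\to0),
\end{equation}
where $\theta=1$ if $a,b$ are cyclically adjacent, $\theta=2$ if they have the same parity, and
$\theta=3$ otherwise.
\end{itemize}
\end{theorem}

For adjacent $a,b$, Theorem~\ref{main} and Cauchy's residue theorem give a recursion for $A_n$. It is
the three-dimensional BCFW recursion \cite{BCFW,GHKLL}. The next theorem identifies $A_n$ with the
amplitude in a way that does not depend on sign conventions.

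\begin{theorem}\label{unique}
For $n=4,6,\dots$, let $M_n$ be a rational function on $K_n$ with values in
$(\Lambda^kV)^{\otimes3}$. Suppose that the $M_n$ satisfy \eqref{sym}, \eqref{A4} and
Theorem~\ref{main}(a), and that they satisfy \eqref{fact} with some constants. Then each $M_n$ is a
constant multiple of $A_n$.
\end{theorem}

These hypotheses are the standard properties of ABJM tree amplitudes \cite{BLM,GHKLL}: Lorentz
invariance and dimension, supersymmetry, cyclic symmetry, the four-point amplitude, locality and
factorization. We take them as the definition of the amplitudes. Since \eqref{HL} does not fix an
overall normalization, Theorem~\ref{unique} proves the conjecture of Huang and Lee.

Huang and Lee derived \eqref{HL} from a Grassmannian integral for $n\le8$ and left the general case
open. Cachazo, He and Yuan \cite{CHY} found an equivalent formula, checked it for $n=4,6$, and showed
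that the number of terms is a tangent number. They also state that it has all the correct
factorizations. That argument is not included in \cite{CHY}, and we know of no proof in the
literature. Engelund and Roiban \cite{ER} proposed a twistor string for the theory, and He, Kuo and
Zhang \cite{HKZ} studied the images of the planar boundary divisors of the moduli space.

Our proofs of (b) and (c) follow the approach used in four dimensions \cite{Sk,CMS}, which examines
the terms of the sum one at a time. Part (a) cannot be proved in this way. Because of the
denominator $\Delta_\odd$, for $n\ge14$ the individual terms have poles in non-planar channels. For
example, if $k\ge7$ is odd, some terms have a pole of order $(k-3)(k-5)/8$ along
$s_{\{1,3,\dots,n-1\}}=0$ (Remark~\ref{terms}). The cancellation of these poles is the main new point.

The plan of the paper is as follows. Sections 2, 3 and 4 prove parts (b), (c) and (a) of
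Theorem~\ref{main}, in this order. In Section 5 we deduce Theorem~\ref{unique} and the behaviour of
the amplitudes under non-adjacent shifts.

We end the introduction by recalling a fact about traces of forms (see \cite{KR}). Let $f:Y\to K$ be a
proper map from a normal variety to a smooth one, and suppose that each component of $Y$ maps
generically finitely onto a component of $K$. Over a general point of a prime divisor $H\subset K$,
the map $f$ is locally a disjoint union of maps $(t,u)\mapsto(t^e,u)$. This gives the following.
\begin{itemize}
\item[(T)] If a top form $\Omega$ has no pole along the prime divisors $E$ of $Y$ that dominate $H$,
then $f_*\Omega$ has no pole along $H$. If $\Omega$ has at most simple poles along them, then
$f_*\Omega$ has at most a simple pole, and $\Res_Hf_*\Omega=\sum_Ef_*\Res_E\Omega$.
\end{itemize}
The same holds over an analytic open set $U\subset K$, for any open and closed part of $f^{-1}(U)$.

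\section{Proof of the identity \eqref{fact} in Theorem~\ref{main}}

In this section we compactify $X_n$, find the poles of $\Omega$, and compute its residues in the
planar channels. We start with the kinematic variety. For $J\subset[n]$, let $SO(J)$ be the group of
rotations of the coordinates in $J$.

\begin{lemma}\label{kin}
Let $n\ge6$, and let $I$ be an odd channel.
\begin{itemize}
\item[(1)] For a nonempty proper subset $J$ of $[n]$, the locus $P_J=0$ has codimension at least $2$
in $K_n$. So does the locus where the $\lambda_i$, $i\in I$, do not span $\CC^2$.
\item[(2)] The set $H_I$ is a hypersurface. If $J\ne I,I^c$ is an odd channel, then $H_I$ and $H_J$
have no common component.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The $l$-tuples of spinors with $\sum\lambda_i\lambda_i^T=0$ form a variety of dimension $0$, $2$
or $2l-3$, according as $l=1$, $l=2$ or $l\ge3$. This gives the first claim. For $l\ge3$ it also shows,
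by homogeneity, that all fibres of $(\lambda_i)\mapsto\sum\lambda_i\lambda_i^T$ have dimension $2l-3$.
So the second locus has dimension at most $(|I|+1)+2(n-|I|)-3\le2n-5$.

(2) Every symmetric $2\times2$ matrix is a sum of two matrices $\mu\mu^T$, so $s_I\ne0$. Each component
of $H_I$ is invariant under the connected group $SO(I)\times SO(I^c)$. Rotations in the coordinate
planes given by the edges of a connected graph on $[n]$ generate $SO(n)$. A common component would
therefore be invariant under $SO(n)$, which acts transitively on $K_n$ by Witt's theorem.
\end{proof}

By (1), $G_I$ is an unramified double cover of a dense open subset of $H_I$. On this subset
$\lambda\mapsto P_I$ is a submersion and $P_I\neq0$, so $H_I$ is smooth there, with reduced equation
$s_I=0$. The same proof shows that $s_J\ne0$ whenever $2\le|J|\le n-2$.

The boundary of $\Mbar_{0,n}$ is a normal crossing divisor with components $D_I=D_{I^c}$, where
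$2\le|I|\le n-2$ \cite{Ke}. Let $D_I^\circ$ be the part of $D_I$ on no other component. Near a point of
$D_I^\circ$ we use the coordinates
\begin{equation}\label{coord}
z_i=\varepsilon u_i\quad(i\in I),\qquad z_j=1/v_j\quad(j\notin I),
\end{equation}
with two of the $u_i$ and two of the $v_j$ fixed, and with all $v_j\neq0$. Then $D_I=\{\varepsilon=0\}$
is the product of the moduli spaces for $I\cup\{*\}$ and $\{*\}\cup I^c$, the points $*$ being $u=\infty$
and $v=\infty$. Let $\rho(I)$ be the number of maximal cyclic intervals in $I$. Substituting
\eqref{coord} shows that
\begin{equation}\label{ordomega}
\omega=\varepsilon^{\rho(I)-1}\cdot(\text{a form with a simple pole along }D_I).
\end{equation}
If $\rho(I)=1$, the residue of $\omega$ is $\pm\omega_L\wedge\omega_R$ (see \cite{Br}). Let $d(I)$ be the
absolute difference between the numbers of odd and of even elements of $I$. Clearly
\begin{equation}\label{drho}
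d(I)=d(I^c)\le\rho(I).
\end{equation}
Let $\Xbar_n$ be the normalization of $\Mbar_{0,n}$ in $X_n$.

\begin{lemma}\label{minors}
\begin{itemize}
\item[(1)] The subspace $C$ extends to a morphism from $\Xbar_n$ to the Grassmannian.
\item[(2)] Let $c$ be a local frame of $C$ at a point over $D_I^\circ$, and let $d=d(I)$. Up to a unit,
$\Delta_\odd(c)$ is $\varepsilon^{(d^2-1)/8}$ if $|I|$ is odd, and $\varepsilon^{d^2/8}$ if $|I|$ is even.
\item[(3)] If $|I|$ is even and $C$ lies over $D_I$, then $P_I=0$ for all $x,y\in C$.
\end{itemize}
\end{lemma}

\begin{proof}
In the basis given by the monomials $\phi=z^l$, the Vandermonde determinant gives
\[
\Delta_J^2=\prod_{i\in J}\frac1{Q'(z_i)}\prod_{\{i,j\}\subset J}(z_i-z_j)^2
=\pm\prod_{i\in J,\,j\notin J}\frac1{z_i-z_j}.
\]
So the ratios of the $\Delta_J^2$ are units on $M_{0,n}$. In the coordinates \eqref{coord}, $\Delta_J^2$
has order $-l(m-l)$, where $m=|I|$ and $l=|J\cap I|$. This order is least exactly when $|2l-m|\le1$.

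Given a point of $\Mbar_{0,n}$, choose a cyclic order of $[n]$ in which every $I$ with $D_I$ through the
point is an interval. Let $J$ consist of every second element in this order. Then all
$\Delta_{J'}^2/\Delta_J^2$ are regular at the point, so all $\Delta_{J'}/\Delta_J$ are regular above it
on the normal variety $\Xbar_n$. This proves (1). For the set of odd labels we have
$l(m-l)=(m^2-d^2)/4$, which gives (2).

If $m$ is even, the only coordinates that survive over $D_I$ have $l=m/2$. Hence $C$ is the direct sum
of a subspace supported on $I$ and one supported on $I^c$. Both are isotropic, and (3) follows.
\end{proof}

Let $Y_n$ be the variety of pairs $(C,\lambda)\in\Xbar_n\times K_n$ with $x,y\in C$. It is normal, and
$f:Y_n\to K_n$ is proper. Let $Y_I$ be the part of $Y_n$ over $D_I$. For an odd channel $I$, the
subscripts $L$ and $R$ refer to the legs $I\cup\{*\}$ and $\{*\}\cup I^c$. For maximal isotropic
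subspaces $C_L$ and $C_R$, put
\[
C_L\star C_R=\{(x_I,x_{I^c}):\ (x_I,x_*)\in C_L,\ (\ii\,x_*,x_{I^c})\in C_R\text{ for some }x_*\}.
\]
Neither $C_L$ nor $C_R$ contains $e_*$ or is orthogonal to it. So $x_*$ is unique, and $C_L\star C_R$ has
dimension $k$ and Pl\"ucker vector $(\wedge c_L)\star(\wedge c_R)$.

\begin{lemma}\label{glue}
Let $I$ be an odd channel.
\begin{itemize}
\item[(1)] The cover $\Xbar_n$ is unramified over $D_I^\circ$. There is a finite map from
$\Xbar_L\times\Xbar_R$ onto the preimage of $D_I$, under which $C=C_L\star C_R$. Over $D_I^\circ$ it is the
quotient by the simultaneous change of sign of the two coordinates $*$.
\item[(2)] Near a point of $Y_n$ over $D_I^\circ$ we have
\begin{equation}\label{sI}
s_I\circ f=2\varepsilon W_LW_R+O(\varepsilon^2).
\end{equation}
Here $W_L$ depends only on $(C_L,\lambda_L)$, $W_R$ depends only on $(C_R,\lambda_R)$, and neither vanishes
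identically on any component.
\end{itemize}
\end{lemma}

\begin{proof}
Write $|I|=2r+1$ and $|I^c|=2r'+1$, so that $r+r'=k-1$. We may replace $Q$ by its constant multiple
$\prod_{i\in I}(z-\varepsilon u_i)\prod_{j\notin I}(1-v_jz)$. Then
\[
t_i=\varepsilon^{-r}\tau_i(1+O(\varepsilon))\quad(i\in I),\qquad
t_j=\ii\,v_j^{k-1}\tau_j(1+O(\varepsilon))\quad(j\notin I),
\]
where $\tau_i^{-2}=\prod_{l\in I\setminus\{i\}}(u_i-u_l)$ and
$\tau_j^{-2}=\prod_{l\in I^c\setminus\{j\}}(v_j-v_l)$. The exponents of $\varepsilon$ are integers, so the
cover is unramified.

The polynomials $\varepsilon^{\max(-h,0)}z^{r+h}$, $-r\le h\le r'$, give a frame of $C$ that is regular at
$\varepsilon=0$. There the vector with coordinates $\xi_h$ in this frame has the entries
\[
\tau_i\sum_{h\le0}\xi_hu_i^{r+h}\quad(i\in I),\qquad
\ii\,\tau_j\sum_{h\ge0}\xi_hv_j^{r'-h}\quad(j\notin I).
\]
Adjoin the entry $\ii\,\xi_0$ to the first list and $-\xi_0$ to the second. The resulting vectors form
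points $C_L\in X_L$ and $C_R\in X_R$ with $*$ at infinity, and $C=C_L\star C_R$. This proves (1) over
$D_I^\circ$. The map extends to the normal variety $\Xbar_L\times\Xbar_R$ because
$\Xbar_n\to\Mbar_{0,n}$ is finite, and the identity $C=C_L\star C_R$ extends by continuity.

For (2), let $\xi_h\in\CC^2$ be the coordinates of $\lambda$. Then $\lambda_i=t_i\lambda(z_i)$, where
\[
\lambda(z)=z^r\bigl(\varepsilon\xi_{-1}z^{-1}+\xi_0+\xi_1z+\cdots\bigr)+O(\varepsilon^2).
\]
The matrix $P_I$ is the sum of the residues of $\lambda(z)\lambda(z)^T/Q(z)$ inside a small fixed circle
around $0$. On this circle
\[
\frac1{Q(z)}=z^{-2r-1}\Bigl(1+\varepsilon z^{-1}\sum u_i+O(\varepsilon^2)\Bigr)
\Bigl(1+z\sum v_j+\cdots\Bigr).
\]
Hence, for some vector $\zeta$,
\[
P_I=\xi_0\xi_0^T+\varepsilon\bigl(\xi_{-1}\xi_1^T+\xi_1\xi_{-1}^T+\xi_0\zeta^T+\zeta\xi_0^T\bigr)
+O(\varepsilon^2).
\]
Taking the determinant gives \eqref{sI} with $W_L=\det(\xi_0,\xi_{-1})$ and $W_R=\det(\xi_0,\xi_1)$.
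\end{proof}

In particular $f(Y_I)\subset H_I$. If $\lambda$ is the image of $(\lambda_L,\lambda_R)\in G_I$, then
\begin{equation}\label{fibre}
f^{-1}(\lambda)\cap Y_I\ \text{ is the image of }\ f_L^{-1}(\lambda_L)\times f_R^{-1}(\lambda_R),
\end{equation}
and this correspondence is bijective over $D_I^\circ$.

\begin{prop}\label{poles}
\begin{itemize}
\item[(1)] Each component of $Y_n$ maps generically finitely onto a component of $K_n$.
\item[(2)] For an odd channel $I$, the order of $\Omega$ along $Y_I$ is $\rho(I)-2-(d(I)^2-1)/8$.
\item[(3)] Let $n\ge6$. Then $A_n$ is regular outside the $H_I$ with $I$ an odd channel. It has at most a
simple pole along $H_I$ if $I$ is planar. It has no pole along $H_I$ if $I$ is non-planar and $d(I)\le5$.
\end{itemize}
\end{prop}

\begin{proof}
(1) For $n=4$ we have $C=\CC x+\CC y$, and $f$ is birational. Let $n\ge6$ and $I=\{1,2,3\}$. By induction and
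\eqref{fibre}, $f(Y_I)=H_I$. So the image of some component of $Y_n$ contains a component of $H_I$. By
\eqref{sI} this image is not contained in $H_I$, hence it is all of $K_n$. The changes of sign permute the
components of $Y_n$ transitively, and $\dim Y_n=\dim K_n$.

(2) This follows from \eqref{Omega}, \eqref{ordomega} and Lemma~\ref{minors}(2).

(3) The form $\Omega$ is regular over $X_n$. By Lemmas~\ref{kin}(1) and \ref{minors}(3), the divisors $Y_J$
with $|J|$ even dominate no divisor of $K_n$. By Lemma~\ref{kin}(2), only $Y_I$ can dominate a component of
$H_I$. The order in (2) is $-1$ if $I$ is planar. If $I$ is non-planar and $d(I)$ is $1$, $3$ or $5$, then
$\rho(I)$ is at least $2$, $3$ or $5$ respectively, so the order is nonnegative. Now apply (T).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Put $\hat c=\wedge c/\Delta_\odd(c)$. Using the basis of $C$ whose odd columns form the identity matrix, we
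can write
\[
\Omega=\pm\,\omega\wedge\prod_{i\ \odd}d^2\lambda_i\;\hat c^{\,\otimes3}.
\]
Since $I$ has odd end points, $*$ is an even leg on the left and an odd leg on the right. The coordinate
$\Delta_\odd$ of $\varphi\star\psi$ comes from the term $\varphi_0\wedge\psi_1$ alone, and it equals
$\pm\Delta_\odd(\varphi)\Delta_\odd(\psi)$. So $\hat c=\pm\hat c_L\star\hat c_R$ on $Y_I$, with a sign
depending only on $n$ and $I$.

Given top forms $\alpha$ and $d^2\lambda_*\wedge\beta$ on two varieties that map to the plane of $\lambda_*$,
call $\alpha\wedge\beta$ their \emph{fibre product}. It is a top form on the fibre product of the varieties.
By Lemma~\ref{glue}(1), the pullback of $\Res_{Y_I}\Omega$ to the fibre product of $Y_L$ and $Y_R$ is a
nonzero constant times the fibre product of $\Omega_L$ and $\Omega_R$, with the values multiplied by $\star$.

Next consider $d\mu$. Put $d\nu_I=\prod_{i\in I}d^2\lambda_i/d^3P_I$. Up to constants,
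\[
d\mu=d^3P_I\wedge d\nu_I\wedge d\nu_{I^c},\qquad d\mu_L=d^2\lambda_*\wedge d\nu_I,\qquad
d\mu_R=d^2\lambda_*\wedge d\nu_{I^c}.
\]
The residue of $d^3P/\det P$ is $\pm dP_{11}\wedge dP_{12}/P_{11}$, and $P=-\lambda_*\lambda_*^T$ pulls it back
to $\pm2\,d^2\lambda_*$. So the pullback of $\Res_{H_I}(d\mu/s_I)$ to $G_I$ is a nonzero constant times the
fibre product of $d\mu_L$ and $d\mu_R$.

By \eqref{fibre}, the trace of the fibre product of $\Omega_L$ and $\Omega_R$ is the fibre product of their
traces. The residue formula in (T) now gives \eqref{fact}.
\end{proof}

\begin{remark}\label{terms}
By \eqref{sI} and \eqref{fibre}, $f$ is a local isomorphism at a general point of $Y_I$. So the corresponding
term of $A_n$ has exactly the order given in Proposition~\ref{poles}(2). If $k$ is odd and $I$ is the set of
odd labels, then $\rho(I)=d(I)=k$, and this order is $-(k-3)(k-5)/8$.
\end{remark}

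\section{Proof of the estimate \eqref{decay} in Theorem~\ref{main}}

In this section we first locate the points of $f^{-1}(R_w\lambda)$ for large $w$, and then estimate the trace.
The case $w\to0$ follows by exchanging the roles of $x_a+\ii\,x_b$ and $x_a-\ii\,x_b$.

Put $T=[n]\setminus\{a,b\}$, $\nu=(\lambda_a+\ii\,\lambda_b)/2$ and
$q_\alpha=\sum_{j\in\alpha}\det(\nu,\lambda_j)^2$ for $\alpha\subset T$. Then $s_\alpha$ does not depend on
$w$, while
\begin{equation}\label{lead}
s_{\alpha\cup\{a\}}(R_w\lambda)=w^2q_\alpha+O(1),\qquad
s_{\alpha\cup\{b\}}(R_w\lambda)=-w^2q_\alpha+O(1).
\end{equation}
For general $\lambda$, the vector $(\det(\nu,\lambda_j))_{j\in T}$ is nonzero and isotropic, and $SO(T)$ acts
transitively on such vectors. Hence $q_\alpha\ne0$ for every nonempty proper subset $\alpha$ of $T$.

\begin{lemma}\label{limit}
Let $\lambda$ be general. As $w\to\infty$, every point of $f^{-1}(R_w\lambda)$ tends to a point over
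$D^\circ_{\{a,b\}}$, and $\varepsilon=O(w^{-2})$.
\end{lemma}

\begin{proof}
If $C\in X_n$ contains $x$ and $y$, then $\lambda_i=t_i\lambda(z_i)$ for a vector $\lambda(z)$ of polynomials of
degree at most $k-1$. The residues of $\det(\lambda(z_j),\lambda(z))^2/((z_j-z)Q(z))$ sum to zero. This gives
the scattering equations $\sum_{i\ne j}s_{ij}/(z_j-z_i)=0$, where $s_{ij}=\br{ij}^2$.

Apply them to $R_w\lambda$, with $z_a=\infty$ and $z_b=0$. The $z_j$ are then Puiseux series in $1/w$, and
\begin{equation}\label{SE}
\sum_{i\in T\setminus\{j\}}\frac{s_{ij}}{z_j-z_i}+\frac{s_{bj}}{z_j}=0\qquad(j\in T).
\end{equation}
Only the $s_{bj}$ depend on $w$. Let $\alpha$ be a nonempty proper subset of $T$. Multiplying \eqref{SE} by $z_j$
and summing over $j\in\alpha$ gives
\[
s_{\alpha\cup\{b\}}+\sum_{j\in\alpha}\sum_{i\in T\setminus\alpha}\frac{s_{ij}\,z_j}{z_j-z_i}=0 .
\]
The first term has exact order $w^2$ by \eqref{lead}. So $z_i/z_j=1+O(w^{-2})$ for some $j\in\alpha$ and
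$i\in T\setminus\alpha$. This condition on $(i,j)$ is an equivalence relation on $T$, and $\alpha$ was arbitrary.
Hence it has only one class. After rescaling, $z_j=1+w^{-2}u_j$ with all $u_j$ bounded.

Suppose that two of the $u_j$ have the same limit. Let $\alpha$ be the set of all indices with this limit, and
fix $l\in\alpha$. Multiplying \eqref{SE} by $z_j-z_l$ and summing over $j\in\alpha$ gives
\[
s_\alpha+\sum_{j\in\alpha}\sum_{i\in T\setminus\alpha}s_{ij}\frac{u_j-u_l}{u_j-u_i}
+\sum_{j\in\alpha}\frac{s_{bj}}{w^2}\,\frac{u_j-u_l}{z_j}=0 .
\]
Both sums tend to $0$, so $s_\alpha=0$. This is false for general $\lambda$. Thus the $u_j$ have distinct limits,
and the limit point lies in $D_T^\circ=D^\circ_{\{a,b\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Consider the tuples $(C,C',\lambda,w)$ with $C\in X_n$, $w\in\CC^*$, $C'=R_w^{-1}C$ and $x,y\in C'$. Let
$\mathcal W$ be the normalization of their closure in $\Xbar_n\times Gr(k,V)\times K_n\times\mathbb P^1$. It is
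proper over $K_n\times\mathbb P^1$. Let $c'$ be a local frame of $C'$, and let $\xi$ be the coordinates of
$\lambda$ in it. We use $R_wc'$ as the basis in \eqref{Omega}. Since $d\mu$ is invariant under $R_w$, we find
that $A_n^w\,d\mu\wedge dw/w$ is the trace of
\[
\Omega'=\omega\wedge\frac{dw}{w}\wedge d^{2k}\xi\;\frac{(\wedge c')^{\otimes3}}{\Delta_\odd(R_wc')},
\]
up to sign. Let $E$ be a prime divisor of $\mathcal W$ that dominates $K_n\times\{\infty\}$. We work at a general
point of $E$.

Let $e_\pm$ be the eigenvectors of $R_w$ with eigenvalues $w^{\pm1}$. They are isotropic, and $e_+\cdot e_-\ne0$.
As $\lambda$ is general, $x\in C'$ has a nonzero $e_+$-coordinate. So $x\cdot e_-\ne0$, and therefore
$e_-\notin C'$. Hence the $(k-1)$-dimensional subspace of $C'$ on which the $e_+$-coordinate vanishes projects
injectively to $\CC^T$. It follows that $\wedge c'$ has a nonzero component of weight $1$, which is the largest
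weight of $R_w$ on $\Lambda^kV$. Thus, for a local frame $c$ of $C$,
\[
\wedge(R_wc')=w\cdot(\text{unit})\cdot\wedge c .
\]

By Lemma~\ref{limit}, $C$ lies over $D^\circ_{\{a,b\}}$. By \eqref{ordomega} and Lemma~\ref{minors}(2), the form
$\omega/\Delta_\odd(c)$ is $\varepsilon^\gamma$ times a logarithmic form, where $\gamma=\rho-1-d^2/8$ is computed
for the set $\{a,b\}$. In the three cases of the theorem, $(\rho,d)$ is $(1,0)$, $(2,2)$ and $(2,0)$. So
$\theta=1+2\gamma$ in each case.

Logarithmic forms pull back to logarithmic forms, and $\varepsilon=O(w^{-2})$. Hence $w^\theta\Omega'$ has at most
a simple pole along $E$. By (T), $w^\theta A_n^w\,d\mu\wedge dw/w$ has at most a simple pole along
$K_n\times\{\infty\}$. This is \eqref{decay}.
\end{proof}

\section{Cancellation of the non-planar poles}

In this section we prove Theorem~\ref{main}(a). By Proposition~\ref{poles}(3), it remains to prove the following.

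\begin{prop}\label{cancel}
If $I$ is a non-planar odd channel, then $A_n$ has no pole along $H_I$.
\end{prop}

We shall take a smallest offending channel $I$ and shift two legs inside it. The leading polar coefficient will
turn out to be regular for $w\in\CC^*$ and to vanish at $0$ and $\infty$. For this we need to know which invariants
can vanish together.

\begin{lemma}\label{generic}
Let $I$ be an odd channel with $|I|\ge5$. Let $Z$ be a $GL_2$-invariant prime divisor of $G_I$ that does not dominate
$K_L$. Then $Z$ dominates a component of $K_R$, and the following hold at a general point of $Z$.
\begin{itemize}
\item[(1)] Up to complements, there is at most one odd channel $J\ne I$ with $s_J=0$, and it can be taken inside $I$.
\item[(2)] If there is such a $J$, then the point lies in the image of $G_J$. If also $|J|=3$, then $\br{ij}\ne0$ for
distinct $i,j\in J$.
\end{itemize}
\end{lemma}

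\begin{proof}
The group $GL_2$ acts transitively on the nonzero values of $\lambda_*$. So $G_I\to K_L$ is smooth, and $Z$ is a
component of the preimage of an invariant prime divisor $Z_L\subset K_L$. For the same reason $Z$ dominates a
component of $K_R$. In particular $s_J\ne0$ at a general point of $Z$ if $J\subsetneq I^c$.

Suppose that $\alpha=J\cap I$ and $\beta=J\cap I^c$ are nonempty proper subsets of $I$ and $I^c$. Replacing $J$ by its
complement if necessary, we may assume $|I^c\setminus\beta|\ge2$. Fix a general $\lambda_L\in Z_L$. Then $P_\alpha\ne0$,
by Lemma~\ref{kin}(1) applied to $K_L$.

The fibre $F$ of $G_I$ over $\lambda_L$ is dense in the set of all $(\lambda_j)_{j\in I^c}$ with $P_{I^c}=-P_I$, because
the tuples of rank one form a subset of smaller dimension. On this set $P_\beta$ takes every value $\mu\mu^T$, since two
legs of $I^c\setminus\beta$ can absorb any remainder. As $P_\alpha\ne0$, the polynomial $\det(P_\alpha+\mu\mu^T)$ in $\mu$
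is nonzero. So $s_J$ does not vanish identically on $F$. By Witt's theorem $F$ is an orbit of the orthogonal group of
$I^c$. Its components are therefore exchanged by a change of sign, which preserves $s_J$. Hence $s_J\ne0$ at a general
point of $Z$.

The remaining channels, up to complements, satisfy $J\subsetneq I$. At most one of their invariants vanishes on $Z_L$, by
Lemma~\ref{kin}(2) applied to $K_L$. This proves (1).

For such a $J$, Lemma~\ref{kin}(1) shows that $P_J\ne0$ and that the $\lambda_j$, $j\in J$, span $\CC^2$. So do the
$\lambda_j$ with $j\in J^c$, as $J^c\supset I^c$. Hence the point lies in the image of $G_J$. Finally, $Z_L$ is invariant
under $SO(J)$. If $|J|=3$ and one bracket within $J$ vanished on $Z_L$, then all three would, and the $\lambda_j$ would not
span $\CC^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cancel}]
We use induction on $n$, so Theorem~\ref{main}(a) holds for fewer legs. Suppose that the proposition fails for $n$. Choose
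$I$ minimal under inclusion among the non-planar odd channels along which $A_n$ has a pole. By
Proposition~\ref{poles}(3) and \eqref{drho}, both $I$ and $I^c$ have at least seven elements.

Let $p\ge1$ be the largest order of pole along a component of $H_I$, and let $H$ be a component where it is attained. Put
\[
B=(s_I^pA_n)|_H\ne0 .
\]
We also regard $B$ as a rational function on the part of $G_I$ over $H$. Its polar divisors are $GL_2$-invariant by
\eqref{sym}. Let $Z$ be an invariant prime divisor there, and let $\lambda^0\in K_n$ be the image of a general point of $Z$.

\medskip\noindent
\emph{Step 1. If $Z$ dominates both $K_L$ and $K_R$, then $B$ is regular at $\lambda^0$.}

Here $\lambda_L$ and $\lambda_R$ are both general. By \eqref{fibre} and Proposition~\ref{poles}(1), the set
$f^{-1}(\lambda^0)\cap Y_I$ is finite and lies over $D_I^\circ$, and $W_LW_R\ne0$ at each of its points. By \eqref{sI}, the
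zero set of $s_I\circ f$ near such a point is $Y_I$. So these points are isolated in the whole fibre $f^{-1}(\lambda^0)$.

Since $f$ is proper, $\lambda^0$ has a neighbourhood $U$ such that $f^{-1}(U)$ is a disjoint union of open sets $U_1$ and
$U_2$, where $U_1$ meets no boundary divisor other than $Y_I$, and $U_2$ does not meet $Y_I$. Accordingly $A_n=A'+A''$ on
$U$. By (T), $A'$ is holomorphic off $H_I$. Also $A''$ has no pole along $H_I$, because no other boundary divisor dominates
a component of $H_I$. Hence $s_I^pA'$ is holomorphic on $U$, and it restricts to $B$.

\medskip\noindent
\emph{Step 2. If $Z$ does not dominate $K_L$, then $B$ is regular at $\lambda^0$.}

By Lemma~\ref{generic}, near $\lambda^0$ the function $A_n$ can have poles only along $H_I$ and along one $H_J$ with
$J\subsetneq I$. If there is no pole along such an $H_J$, then $s_I^pA_n$ is holomorphic at $\lambda^0$ and we are done.

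Otherwise $J$ is planar, by the minimality of $I$. Then the pole along $H_J$ is simple. By \eqref{fact}, $(s_JA_n)|_{H_J}$
is a constant times the product of the two smaller amplitudes with legs $J\cup\{*\}$ and $J^c\cup\{*\}$. We claim that both
are regular at $\lambda^0$. For an amplitude with at least six legs, the induction hypothesis shows that each pole is given
by $s_{J'}=0$, where $J'\ne J,J^c$ is a planar odd channel of $[n]$. As $I$ is not planar, Lemma~\ref{generic}(1) shows that
no such $s_{J'}$ vanishes at $\lambda^0$. If $|J|=3$, the amplitude \eqref{A4} is regular by Lemma~\ref{generic}(2), because
$\br{12}^2=\br{34}^2$ and $\br{23}^2=\br{14}^2$ on $K_4$. This proves the claim.

So $(s_JA_n)|_{H_J}$ extends to a holomorphic function $g$ near $\lambda^0$ in $K_n$. Then $A_n-g/s_J$ has a pole only along
$H_I$. The holomorphic function $s_I^p(A_n-g/s_J)$ restricts to $B$, since $p\ge1$.

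\medskip\noindent
\emph{Step 3. The function $B$ vanishes.}

Choose two legs $a,b\in I$. The shift $R_w$ preserves $H$, $s_I$ and $\lambda_R$. Put
$B^w(\lambda)=(R_w^{-1})^{\otimes3}B(R_w\lambda)$. By Steps 1 and 2, no polar divisor of $B$ dominates $K_R$. Hence, for
general $\lambda\in H$, the function $w\mapsto B^w(\lambda)$ is regular on $\CC^*$.

Choose a product $D$ of invariants $s_J$, with $J\ne I,I^c$ odd channels, such that $s_I^pDA_n$ is regular on $K_n$. If $J$
does not separate $a$ from $b$, then $s_J$ is independent of $w$, and it is nonzero on $H$ by Lemma~\ref{kin}(2). If $J$
separates them, we may write $J=\alpha\cup\{a\}$, where $\alpha$ is a nonempty proper subset of $T=[n]\setminus\{a,b\}$ of even
size. The leading coefficient of $s_J(R_w\lambda)$ is then $q_\alpha$, by \eqref{lead}.

We claim that $q_\alpha$ does not vanish identically on $H$. If it did, $H$ would be a component of the hypersurface
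$q_\alpha=0$, hence invariant under $SO(\alpha)\times SO(T\setminus\alpha)$. Since $|\alpha|$ is even, $\alpha$ is neither $I^c$
nor $I\setminus\{a,b\}$. So one of $\alpha$ and $T\setminus\alpha$ meets both $I$ and $I^c$. As in Lemma~\ref{kin}(2), $H$ would
be invariant under $SO(n)$, which is impossible.

Thus $D(R_w\lambda)$ is a Laurent polynomial in $w$ of some degree $N$, and its leading coefficient is nonzero on $H$. The
product
\[
s_I(\lambda)^p\,D(R_w\lambda)\,A_n^w(\lambda)
\]
is a Laurent polynomial in $w$ whose coefficients are regular on $K_n$. By Theorem~\ref{main}(c), its degree is less than $N$
for general $\lambda$, and therefore for all $\lambda$. Restricting to $H$ and dividing by $D(R_w\lambda)$, we see that
$B^w(\lambda)\to0$ as $w\to\infty$. In the same way $B^w(\lambda)\to0$ as $w\to0$.

By Liouville's theorem $B^w(\lambda)=0$ for general $\lambda\in H$. Setting $w=1$ gives $B=0$, a contradiction.
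\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Application to the amplitudes of ABJM theory}

In this section we prove Theorem~\ref{unique}. We first check that the residues \eqref{fact} do not vanish.

\begin{lemma}\label{inj}
At each point of $G_I$, the product $\star$ is injective on $S(\lambda_L)\otimes S(\lambda_R)$. Consequently $A_n\ne0$ for all
$n$, and $A_n$ has a pole along each component of $H_I$ for every planar odd channel $I$.
\end{lemma}

\begin{proof}
Using $GL_2$, we may assume $x_*\ne0$. An element $\varphi=\varphi_0+\varphi_1\wedge e_*$ of $S(\lambda_L)$ is killed both by
wedging with $x_L$ and by contracting with $x_L$. The first fact shows that $\varphi_1=0$ implies $\varphi=0$. The second shows
that $\varphi_0=0$ implies $\varphi=0$. The same holds on the right. Hence
$\varphi\otimes\psi\mapsto\varphi_0\otimes\psi_1$ is injective, and this map is one homogeneous component of $\star$.

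The tensor cube of an injective map is injective. The remaining claims follow by induction from \eqref{sym}, \eqref{A4} and
\eqref{fact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
We use induction on $n$, the case $n=4$ being a hypothesis. Let $n\ge6$. By the induction hypothesis and \eqref{fact}, for each
planar odd channel $I$ there is a constant $\gamma_I=\gamma_{I^c}$ such that $M_n-\gamma_IA_n$ has no pole along $H_I$. It is
unique by Lemma~\ref{inj}. We show that all the $\gamma_I$ are equal.

For $n=6$, the shift $\pi$ permutes the three planar channels transitively, so this follows from \eqref{sym}.

Let $n\ge8$, and let $J\subsetneq I$ be planar odd channels. Take a component $Z$ of the divisor $s_J=0$ in $G_I$. By
Lemma~\ref{generic}, no odd channel invariant other than $s_I$ and $s_J$ vanishes at a general point of $Z$. So
$s_I(M_n-\gamma_JA_n)$ is regular there. Its restriction to $G_I$ is $\gamma_I-\gamma_J$ times the product in \eqref{fact}. By
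Lemma~\ref{inj}, that product has a pole along $Z$. Hence $\gamma_I=\gamma_J$. Every planar odd channel contains an interval of
length $3$, and two consecutive intervals of length $3$ lie in a common interval of length $5$. So all the $\gamma_I$ are equal.

Let $\gamma$ be their common value. Then $M_n-\gamma A_n$ is regular on $K_n$. By \eqref{sym}, its components are sections of
$\mathcal O(3-k)$ on the connected projective variety of isotropic planes, in its Pl\"ucker embedding. For $k\ge4$ they vanish.
For $k=3$ they are constant, and the constant tensor lies in $S(\lambda)^{\otimes3}$ for every $\lambda$. It is then killed by
wedging the first factor with any isotropic vector. These vectors span $V$, so the tensor is zero. Thus $M_n=\gamma A_n$.
\end{proof}

The decay $O(w^{-1})$ under adjacent shifts is the basis of the recursion in \cite{GHKLL}. Theorems~\ref{main}(c) and \ref{unique}
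give faster decay for all other shifts.

\begin{corollary}
Let $n\ge6$. Under the supersymmetric BCFW shift of two non-adjacent legs, the $n$-point ABJM tree amplitude is $O(w^{-2})$ as
$w\to\infty$ if the legs have the same parity, and $O(w^{-3})$ if they have opposite parity.
\end{corollary}

\end{document}
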